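\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{The exact query complexity of learning latent trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of distance queries needed to recover a semi-labeled tree with $n$ observed nodes and degrees at most $\Delta$. We determine the deterministic query complexity exactly, for every $n\ge2$ and $\Delta\ge3$. Randomized algorithms need at least half as many queries in expectation. This is asymptotically attained precisely when $n$ is not of the order of a fixed integer power of $\Delta$. In particular, the optimal expected number of queries is $\frac{\Delta-2}{2}\,n\log_{\Delta-1}n+O(\Delta n)$ for $n\ge\Delta$. The lower bounds come from the polynomial method. We also find the sharp constant for fully observed trees with unit edge lengths, and we treat noisy distances.
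\end{abstract}

\section{Introduction}

A latent tree model is a graphical model on a tree in which only some of the variables are seen. Such models are standard in phylogenetics, network tomography and hierarchical clustering. In the Gaussian and binary cases, correlations multiply along paths, so the numbers $-\log|\rho_{ij}|$ form a tree metric \cite{Pearl}. Learning the model then amounts to recovering a tree from distances.

\subsection*{Structure learning}

Classical procedures, such as those of Choi et al.\ \cite{Choi}, begin by computing all $\binom n2$ distances. Devroye, Lugosi and Zwiernik \cite{DLZ} showed that far fewer suffice. If the degrees are at most $\Delta$, their randomized algorithm, which is given $\Delta$, makes $O(\Delta n\log_\Delta n)$ queries in expectation. Their explicit bound is $19\Delta n\log_\Delta n$. The order of magnitude is optimal \cite{KZZ,BG}, but, as far as we know, bounds with matching constants have not been obtained for any fixed $\Delta\geq 3$.

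\subsection*{Our contributions}

We prove that the deterministic query complexity is exactly
\begin{equation}\label{eq:F}
F(n,\Delta)=\sum_{r=1}^{\Delta-1}(n-r)_+\;+\;\sum_{q\ge0}\sum_{r=1}^{\Delta-2}\bigl(n-r\Delta(\Delta-1)^q\bigr)_+ ,
\end{equation}
where $x_+=\max(x,0)$. For $n\ge\Delta$ this is $(\Delta-2)n\log_{\Delta-1}n+O(\Delta n)$.

Every randomized algorithm needs $F(n,\Delta)/2$ queries in expectation. A simple one attains this up to $O(\Delta n)$, and so reduces the leading term of the bound in \cite{DLZ} by a factor of at least $38$. An algorithm that stops noticeably before $F(n,\Delta)/2$ queries succeeds with exponentially small probability in the worst case. Neither of our two main algorithms needs to know $\Delta$.

One case is left open. When $n\asymp\Delta^h$ for a fixed integer $h$, we prove that the ratio of the randomized to the deterministic complexity stays away from $1/2$, but we do not find its limit.

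\section{Preliminaries and basic results}

\subsection{Semi-labeled trees and tree metrics}

We use the terminology of \cite{DLZ}. A \emph{semi-labeled tree} is a tree $T$ with a set $W=[n]$ of \emph{regular} nodes that includes all nodes of degree at most two. The other nodes are \emph{latent}. The tree is \emph{phylogenetic} if $W$ is its set of leaves. Edges have positive lengths, $\overline{uv}$ is the path from $u$ to $v$, and $d(u,v)$ is its length. The restriction of $d$ to $W$ determines the tree and its edge lengths \cite{Buneman}.

Throughout, $n\ge2$, $\Delta\ge3$ and
\[
k=\Delta-1 .
\]
Logarithms without a base are natural. By concavity,
\begin{equation}\label{eq:chord}
\mu-1\le (M-1)\log_M\mu\qquad(1\le\mu\le M,\ M>1).
\end{equation}

\subsection{Recovering a tree from a tree metric}

A query returns $d(x,y)$ for a chosen pair $x,y\in W$. To \emph{recover} $T$ is to output it with its edge lengths. Consider algorithms that recover every semi-labeled tree with $n$ regular nodes and degrees at most $\Delta$. Let $D(n,\Delta)$ be the least worst-case number of queries of a deterministic algorithm. Let $R(n,\Delta)$ be the least worst-case expected number of queries of a randomized algorithm that never errs.

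Hein \cite{Hein} recovered phylogenetic trees of bounded degree with $O(n\log n)$ queries by inserting one leaf at a time. For rooted trees and triplet queries, Brodal et al.\ \cite{Brodal} gave deterministic upper and lower bounds of order $\Delta n\log_\Delta n$. King, Zhang and Zhou \cite{KZZ} proved a lower bound of this order for distance queries, by way of the problem of learning a partition.

The closest work on constants is that of Bastide and Groenland \cite{BG}, on fully observed trees with unit edge lengths. For $\Delta\geq4$ they gave a deterministic algorithm with $\Delta n\log_\Delta n+(\Delta+2)n$ queries and a randomized one with $\frac12\Delta n\log_\Delta n+O(\Delta n+n\log n)$ queries. They also proved a randomized lower bound of $\frac1{200}\Delta n\log_\Delta n$ for large $n$, which extends to phylogenetic trees.

Exact answers are known for a single partition and same-class queries. Liu and Mukherjee \cite{LM} found the deterministic complexity. Lutz et al.\ \cite{Lutz} found the optimal average cost for a uniformly random partition.

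\subsection{The function $F$}

Let $b_1<b_2<\cdots$ list the integers $rk^q$ with $1\le r\le k-1$ and $q\ge0$. Let $a_1<a_2<\cdots$ be the sequence
\[
1,\ 2,\ \dots,\ \Delta-1,\ \Delta b_1,\ \Delta b_2,\ \dots
\]
Then $F=F(n,\Delta)=\sum_t(n-a_t)_+$. For $h\ge1$, exactly $1+h(k-1)$ of the $a_t$ are less than $\Delta k^{h-1}$, and their sum is $\Delta k^h/2$. Hence
\begin{equation}\label{eq:Flow}
F\ge n\bigl(1+h(k-1)\bigr)-\tfrac12\Delta k^h\qquad\text{for every }h\ge1 .
\end{equation}
If $\Delta k^{h-1}\le n<\Delta k^h$, then also $F\le n(1+(h+1)(k-1))$. It follows that, uniformly for $n\ge\Delta$,
\begin{equation}\label{eq:Fasym}
F=(k-1)\,n\log_kn+O(\Delta n)\qquad\text{and}\qquad F\asymp \Delta n\log_kn .
\end{equation}
For example, $F(n,3)=(h+2)n-3\cdot2^h$ when $3\cdot2^{h-1}\le n\le3\cdot2^h$ and $h\geq1$.

\begin{lem}\label{lem:seq}
For $s\ge1$, we have $b_{s+i-1}\le i\,b_s$ if $1\le i\le k$, and $a_{s+i-1}\le i\,b_s$ if $1\le i\le\Delta$.
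\end{lem}

\begin{proof}
The ratios $b_{s+1}/b_s$ run periodically through $\frac21,\frac32,\dots,\frac k{k-1}$. A product of $i-1\le k-1$ consecutive ratios is at most the product of the $i-1$ largest values in one period, which is $i$. This proves the first claim.

Next, $a_t\le b_t$ for all $t$. Indeed, both equal $t$ for $t\le k$, and
\[
b_{k+s}=kb_{s+1}\ge\tfrac{k^2}{k-1}\,b_s\ge\Delta b_s=a_{k+s}.
\]
So the second claim follows from the first when $i\le k$. For $i=\Delta$ it holds with equality.
\end{proof}

\section{The new algorithms}

The deterministic algorithm follows the insertion scheme of \cite{Hein}, with a particular order of search.

\medskip\noindent\textbf{Algorithm 1.} Start with a single regular node. Add the others one at a time, in any order, using the operation \textsc{insert} of Section~\ref{sec:insert}.

\medskip\noindent The randomized algorithm keeps the bags of \cite{DLZ} and a version of their operation \textsc{basic}. It dispenses with their other operations and with the test for a balanced split.

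\medskip\noindent\textbf{Algorithm 2.} Query all distances from one regular node, and let $\rho$ be a regular node farthest from it. Then $\rho$ is a leaf. Query all distances from $\rho$. Order $W\setminus\{\rho\}$ uniformly at random. Starting from the bag $(\rho,W\setminus\{\rho\})$, apply the operation \textsc{pivot} of Section~\ref{sec:pivot} until no bag is left.

\medskip\noindent The following two theorems are proved in Section~\ref{sec:analysis}. Their lower bounds already hold for phylogenetic trees.

\begin{thm}\label{th:det}
For all $n\ge2$ and $\Delta\ge3$, we have $D(n,\Delta)=F(n,\Delta)$. Algorithm~1 attains this value.
\end{thm}

\begin{thm}\label{th:rand}
For all $n\ge2$ and $\Delta\ge3$,
\[
\tfrac12F(n,\Delta)\;\le\;R(n,\Delta)\;\le\;\frac{\Delta-2}{2}\,n\log_{\Delta-1}n+2n,
\]
and Algorithm~2 satisfies the upper bound. Moreover, let $n\to\infty$ with $3\le\Delta=\Delta(n)\le n$. Then $R(n,\Delta)/D(n,\Delta)\to1/2$ if and only if there is no integer $h\ge1$ for which a subsequence of $n/\Delta^h$ has a finite positive limit. In that case Algorithm~2 is asymptotically optimal.
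\end{thm}

The condition holds, for instance, when $\Delta=n^{o(1)}$, and when $\Delta=n^{\gamma+o(1)}$ with $\gamma\in(0,1)$ and $1/\gamma$ not an integer.

\begin{rem}
If only the shape of $T$ is required, the two lower bounds decrease by at most $2n-3$. Given the shape, the distances are an injective linear function of at most $2n-3$ edge lengths, so that many further queries determine the lengths.
\end{rem}

\subsection{The operation ``search''}\label{sec:search}

Regard edges as segments. For $U\subseteq W$, let $T_U$ be the union of the paths between nodes of $U$. Its leaves belong to $U$, and $T_W=T$. Suppose that $T_U$ is known. For $x\in W\setminus U$, let $\pi(x)$ be the point of $T_U$ closest to $x$. For $a,y\in U$, the point of $\overline{ay}$ closest to $x$ is also the one closest to $\pi(x)$. Its distance from $a$ is
\begin{equation}\label{eq:proj}
\tfrac12\bigl(d(a,x)+d(a,y)-d(x,y)\bigr).
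\end{equation}

A \emph{fork} is a point of degree at least three in $T_U$. A \emph{branch} at a point $c$ is a component of $T_U\setminus\{c\}$. We define the \emph{rank} $f(B)$ and the \emph{first leaf} of a branch $B$ recursively. If $B$ contains no fork, then $f(B)=1$ and its first leaf is its only leaf. Otherwise, let $w$ be the fork of $B$ closest to $c$. The \emph{sub-branches} $B_1,\dots,B_j$ are the branches at $w$ that do not contain $c$, listed by nonincreasing rank. Here $2\le j\le k$. We set
\[
f(B)=\max_{1\le i\le j}\bigl(f(B_i)+i-1\bigr),
\]
and the first leaf of $B$ is that of $B_1$.

The operation \textsc{search}$(B,a)$ takes a branch $B$ at $c$ and a leaf $a\notin B$ of $T_U$ for which $d(x,a)$ is known.
\begin{enumerate}
\item Let $y$ be the first leaf of $B$. Query $d(x,y)$ unless it is known. Use \eqref{eq:proj} to find the point $z$ of $\overline{ay}$ closest to $x$.
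\item If $z\notin B$, return ``absent''.
\item If $B$ has no fork, or if $z$ lies strictly between $c$ and $w$, return $z$.
\item Run \textsc{search}$(B_i,a)$ for $i=1,\dots,j$, and stop as soon as a call returns a point. Return that point, or $w$ if there is none.
\end{enumerate}

\begin{lem}\label{lem:search}
If $\pi(x)\notin B$, then \textsc{search} returns ``absent'' and uses only the first leaf of $B$. Otherwise it returns $\pi(x)$ and uses at most $f(B)$ leaves of $B$, including the first. Furthermore, $B$ has at least $b_{f(B)}$ leaves.
\end{lem}

\begin{proof}
We use induction on $B$. The path $\overline{ay}$ enters $B$ through $c$, so $z\in B$ if and only if $\pi(x)\in B$. In step 3, the point $z$ is not a fork, and so $z=\pi(x)$. In step 4, either $\pi(x)\in B_i$ for some $i$, or $\pi(x)=w$. The first case uses at most $i-1+f(B_i)$ leaves. The second uses $j\le f(B_j)+j-1$ leaves. Both counts include the first leaf of $B_1$, which is $y$.

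The last claim is clear if $B$ has no fork. Otherwise choose $i$ with $f(B)=f(B_i)+i-1$. Each of $B_1,\dots,B_i$ has at least $b_{f(B_i)}$ leaves, and $i\,b_{f(B_i)}\ge b_{f(B)}$ by Lemma~\ref{lem:seq}.
\end{proof}

\subsection{The operation ``insert''}\label{sec:insert}

If $|U|=1$, one query inserts $x$. Otherwise choose a centroid $c$ of $T_U$, that is, a non-leaf point at which no branch has more than half of the leaves. List the branches at $c$ as $B_1,\dots,B_j$ by nonincreasing rank, so that $2\le j\le\Delta$. Query the distances from $x$ to the first leaves $y_1$ and $y_2$ of $B_1$ and $B_2$.

Run \textsc{search}$(B_1,y_2)$, and then \textsc{search}$(B_i,y_1)$ for $i=2,\dots,j$, until a point is returned. That point is $\pi(x)$. If none is returned, then $\pi(x)=c$. Finally, attach $x$ at $\pi(x)$ by a segment of length $d(x,y_1)-d(\pi(x),y_1)$, which may be zero. This gives $T_{U\cup\{x\}}$.

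\subsection{The operation ``pivot''}\label{sec:pivot}

Root $T$ at $\rho$, so that each node has at most $k$ children. Write $\delta(v)=d(\rho,v)$, and let $u\wedge v$ be the lowest common ancestor of $u$ and $v$. Then
\begin{equation}\label{eq:lca}
\delta(u\wedge v)=\tfrac12\bigl(\delta(u)+\delta(v)-d(u,v)\bigr).
\end{equation}
A \emph{bag} is a pair $(w,B)$. Here $w$ is a node that has already been found, and $B$ is the set of regular nodes in a nonempty union of subtrees rooted at children of $w$. The operation \textsc{pivot}$(w,B)$ is as follows.
\begin{enumerate}
\item Let $\alpha$ be the first element of $B$ in the random order. Query $d(\alpha,v)$ for $v\in B\setminus\{\alpha\}$, and compute $\delta(\alpha\wedge v)$ for all $v\in B$.
\item Create a path descending from $w$, with one node for each distinct computed depth that exceeds $\delta(w)$. Give the node $\alpha\wedge v$ the label $v$ if $\delta(\alpha\wedge v)=\delta(v)$.
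\item Replace $(w,B)$ by the pairs $(u,B_u)$ with $B_u\neq\emptyset$, where $u$ runs over this path, including $w$, and $B_u=\{v\in B:\alpha\wedge v=u,\ v\ne u\}$.
\end{enumerate}
Every node $u\ne w$ of $\overline{w\alpha}$ equals $\alpha\wedge v$ for some $v\in B$. If $u$ is regular, take $v=u$. If $u$ is latent, take a leaf below a child of $u$ that is off the path. Thus step 2 recovers $\overline{w\alpha}$, and the new pairs are bags that cover the unexplored part of the old one. Hence Algorithm~2 always recovers $T$. Random pivots have also been used to recover ultrametrics in \cite{AKT}.

\section{The query complexity}\label{sec:analysis}

\subsection{Proof of Theorem~\ref{th:det}}\label{sec:detproof}

\paragraph{The upper bound.}
Suppose that \textsc{insert} makes $t$ queries when $|U|=m$. We claim that $a_t\le m$. This is clear for $m=1$. For $m\ge2$ we apply Lemma~\ref{lem:search} in three cases.
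\begin{itemize}
\item If $\pi(x)\in B_1$, put $s=f(B_1)$ and $i=2$. Then $t\le s+1$, and $m\ge2b_s$ because $c$ is a centroid.
\item If $\pi(x)\in B_i$ with $i\ge2$, put $s=f(B_i)$. Then $t\le s+i-1$, and each of $B_1,\dots,B_i$ has at least $b_s$ leaves.
\item If $\pi(x)=c$, put $s=1$ and $i=j$. Then $t=j\le m$.
\end{itemize}
In each case $t\le s+i-1$ and $m\ge i\,b_s$, so Lemma~\ref{lem:seq} gives the claim. The total number of queries is therefore at most
\[
\sum_{m=1}^{n-1}\#\{t:a_t\le m\}=\sum_t(n-a_t)_+=F .
\]

\paragraph{A family of hard trees.}
Put $\Delta_1=\Delta$, $\Delta_l=k$ for $l\ge2$, and $P_0=1$. As long as $P_{l-1}<n$, define
\[
k_l=\min\{\Delta_l,\lceil n/P_{l-1}\rceil\},\qquad P_l=k_lP_{l-1}.
\]
Let $H$ be the last index defined in this way. Then $H\le1+\log_kn$. The numbers $rP_{l-1}$ with $l\le H$ and $1\le r<k_l$ are exactly the $a_t$ that are less than $n$. Hence
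\begin{equation}\label{eq:sigma}
F=\sigma-\Lambda,\qquad\text{where}\quad \sigma=n\sum_{l=1}^H(k_l-1),\quad\Lambda=\sum_{l=1}^HP_{l-1}\binom{k_l}2 .
\end{equation}

Let $\Omega$ be the grid of all arrays $\omega=(\omega_{x,l})_{x\in[n],\,l\le H}$ with $\omega_{x,l}\in\{0,\dots,k_l-1\}$. We read $\omega_x$ as a word of length $H$. Take the tree of all possible words and their prefixes, with unit edge lengths, and attach a ray to each word of length $H$. Join $x\in[n]$ by a unit edge to the point at distance $x$ along the ray of $\omega_x$. Keep the subtree spanned by $[n]$ and suppress nodes of degree two. The result is a phylogenetic tree $T_\omega$ with degrees at most $\Delta$. For $x\ne y$,
\[
d_\omega(x,y)=\begin{cases}2+|x-y|&\text{if }\omega_x=\omega_y,\\ 2+x+y+2(H-l+1)&\text{if $\omega_x$ and $\omega_y$ first differ at position $l$.}\end{cases}
\]
Thus knowing $d_\omega$ is the same as knowing, for each $l$, the partition of $[n]$ according to the first $l$ letters.

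\paragraph{From queries to equality tests.}
Fix a correct deterministic algorithm, and let $Z(\omega)$ be its number of queries on $T_\omega$. We identify $\omega$ by yes/no tests in two stages, and count only the answers ``no''. This way of counting is borrowed from \cite{KZZ,BG}.

In the first stage we run the algorithm. To answer a query $(x,y)$, we test $\omega_{x,l}=\omega_{y,l}$ for $l=1,2,\dots,H$, stopping at the first ``no''. This stage reveals $d_\omega$ and produces at most $Z(\omega)$ negative answers.

In the second stage we find the letters. For each $l$ and each class $C$ of nodes with the same first $l-1$ letters, let $C_1,\dots,C_s$ be its subclasses according to the $l$th letter, ordered by their least elements. For $i=1,\dots,s$, take the least $x\in C_i$. Test $\omega_{x,l}=j$ until the answer is ``yes'', with $j$ increasing through the letters not taken by $C_1,\dots,C_{i-1}$. Let $\lambda(\omega)$ be the number of negative answers in this stage.

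The subclass $C_i$ contributes at most $k_l-i$ to $\lambda$, and $\sum_{i\le s}(k_l-i)=\binom{k_l}2-\binom{k_l-s}2$. Therefore
\[
\lambda(\omega)\le\Lambda-\Gamma(\omega),\qquad \Gamma(\omega)=\sum_{l=1}^H\sum_{p}\binom{e(p)}2 .
\]
Here $p$ runs over all $P_{l-1}$ possible prefixes of length $l-1$, and $e(p)$ is the number of letters $j$ such that no $\omega_x$ begins with $pj$. Note that $\Gamma$ depends only on $d_\omega$. The total number $\nu(\omega)$ of negative answers satisfies
\begin{equation}\label{eq:nu}
\nu(\omega)\le Z(\omega)+\lambda(\omega).
\end{equation}

\paragraph{The lower bound.}
Let $\omega$ be uniform on $\Omega$, and put $S=\sum_{x,l}\omega_{x,l}$. Lemma~\ref{lem:poly} below shows that
\begin{equation}\label{eq:dom}
\P\{\nu\le t\}\le\P\{S\le t\}\qquad\text{for every }t .
\end{equation}
Since $S=\sigma$ with positive probability, some $\omega$ has $\nu(\omega)\ge\sigma$. For this $\omega$, \eqref{eq:sigma} and \eqref{eq:nu} give $Z(\omega)\ge\sigma-\Lambda=F$. \hfill$\square$

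\subsection{Proof of Theorem~\ref{th:rand}}\label{sec:randproof}

\paragraph{The lower bound.}
Keep $\omega$ uniform. Given $d_\omega$, the letters of the subclasses of each class $C$ form a uniformly random injection, independently for different classes. The contributions of the subclasses to $\lambda$ are thus independent, and that of $C_i$ is uniform on $\{0,\dots,k_l-i\}$. So
\begin{equation}\label{eq:sym}
\text{given $d_\omega$, the law of $\lambda$ is symmetric about }\tfrac12(\Lambda-\Gamma).
\end{equation}
By \eqref{eq:dom}, $\E\nu\ge\E S=\sigma/2$. With \eqref{eq:nu}, this gives $\E Z\ge\frac12(F+\E\Gamma)$ for every correct deterministic algorithm. Two given prefixes of length $l$ are both unused with probability $(1-2/P_l)^n$. Averaging over the random choices of a randomized algorithm, we obtain
\begin{equation}\label{eq:Rlow}
R(n,\Delta)\ge\frac F2+\frac12\sum_{l=1}^HP_{l-1}\binom{k_l}2\Bigl(1-\frac2{P_l}\Bigr)^n\ge\frac F2 .
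\end{equation}

\paragraph{The upper bound.}
Algorithm~2 makes at most $2(n-1)$ queries before its first pivot. We count the others as in the analysis of quicksort. Form a rooted tree $T^*$ from $T$ by deleting $\rho$ and replacing each internal regular node $x$ by a node with two children. One of these is a leaf labeled $x$, and the other inherits the children of $x$. Then $T^*$ has $n-1$ leaves, and each node has at most $k$ children.

Take distinct $x,y\in W\setminus\{\rho\}$. Let $A\ni x$ and $A'\ni y$ be the leaf sets below the two relevant children of their lowest common ancestor in $T^*$. In $T$, the set $A\cup A'$ consists of the regular nodes either of two sibling subtrees, or of the subtree rooted at $x$ or $y$.

In both cases, a pivot $\alpha\notin A\cup A'$ has the same $\alpha\wedge v$ for all $v\in A\cup A'$, and this node is not in $A\cup A'$. So $A\cup A'$ stays inside one bag until a pivot is drawn from it. That pivot is the first element of $A\cup A'$ in the random order, and afterwards $x$ and $y$ never share a bag. Hence \textsc{pivot} queries the pair $(x,y)$ at most once, and does so with probability $2/(|A|+|A'|)$.

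Summing over pairs, the expected number of queries made by \textsc{pivot} is
\begin{equation}\label{eq:G}
G(T^*)=\sum_{u}\sum_{i<j}\frac{2n_{u,i}\,n_{u,j}}{n_{u,i}+n_{u,j}},
\end{equation}
where $n_{u,i}$ is the number of leaves in the subtree of the $i$th child of $u$. Lemma~\ref{lem:G}(a) below gives the stated upper bound.

\paragraph{The ratio.}
Assume that no subsequence of any $n/\Delta^h$ has a finite positive limit. By passing to subsequences, it suffices to treat two cases. If $\log_kn\to\infty$, the bounds just proved and \eqref{eq:Fasym} give $R\sim F/2$.

In the other case, $\Delta\to\infty$ and $h=\lfloor\log_\Delta n\rfloor\ge1$ is constant. The assumption gives $n/\Delta^h\to\infty$ and $n/\Delta^{h+1}\to0$. Then $F\ge(1-o(1))h\Delta n$ by \eqref{eq:Flow}. Since $n^{1/(h+1)}=o(\Delta)$, Lemma~\ref{lem:G}(b) shows that Algorithm~2 makes at most $(\frac12+o(1))h\Delta n$ queries in expectation. With \eqref{eq:Rlow}, we again get $R\sim F/2$.

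Conversely, suppose that $n/\Delta^h\to c\in(0,\infty)$ along a subsequence. Then $k_h\sim\min(1,c)\Delta$ and $P_h\sim\min(1,c)\Delta^h$. The term $l=h$ in \eqref{eq:Rlow} is therefore of order $\Delta^{h+1}$, while $F=O(\Delta^{h+1})$. So $R/F$ stays away from $1/2$ along this subsequence. \hfill$\square$

\subsection{The main technical lemmas}

The first lemma combines two standard tools, the triangular criterion for linear independence \cite{BF} and the reduction of polynomials on a grid \cite{Alon}.

\begin{lem}\label{lem:poly}
Let $\Omega=\prod_{i=1}^N\{0,\dots,m_i-1\}$ and $\Omega'\subseteq\Omega$. Consider a deterministic adaptive procedure whose tests have the form ``is $L(\omega)=0$?'', with $L$ a real affine function. Suppose that it identifies every $\omega\in\Omega'$, and let $\nu(\omega)$ be the number of negative answers it receives. Then, for every $t$,
\[
\#\{\omega\in\Omega':\nu(\omega)\le t\}\le\#\Bigl\{\omega\in\Omega:\sum_i\omega_i\le t\Bigr\}.
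\]
\end{lem}

\begin{proof}
For $\omega\in\Omega'$, let $Q_\omega$ be the product of the functions $L$ whose tests are answered ``no'' on input $\omega$. This polynomial has degree at most $\nu(\omega)$, and $Q_\omega(\omega)\ne0$.

Order $\Omega'$ lexicographically by answer sequences, with ``yes'' before ``no''. If $\omega'$ precedes $\omega$, then the first test on which they differ has $L(\omega')=0\ne L(\omega)$. This $L$ is a factor of $Q_\omega$, so $Q_\omega(\omega')=0$. The matrix $(Q_\omega(\omega'))$ is thus triangular with nonzero diagonal. Hence the $Q_\omega$ are linearly independent as functions on $\Omega$.

On $\Omega$ we have $\prod_{j=0}^{m_i-1}(z_i-j)=0$, so $z_i^{m_i}$ can be replaced by lower powers of $z_i$. The functions given by polynomials of degree at most $t$ are therefore spanned by the monomials $\prod_iz_i^{e_i}$ with $0\le e_i<m_i$ and $\sum_ie_i\le t$. The right-hand side of the lemma counts these monomials.
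\end{proof}

\begin{lem}\label{lem:G}
Let $T^*$ be a rooted tree with $m$ leaves in which each node has at most $k$ children. The sum \eqref{eq:G} satisfies
\begin{enumerate}
\item[(a)] $G(T^*)\le\frac{k-1}2\,m\log_km$;
\item[(b)] $G(T^*)\le\frac{k-1}2\,hm+(h+1)\,m^{1+1/(h+1)}$ for every integer $h\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $x\in[0,\infty)^k$, write $|x|=\sum_ix_i$ and
\[
\Phi(x)=\sum_{i<j}\frac{2x_ix_j}{x_i+x_j}-\frac{k-1}2\sum_ix_i\log_k\frac{|x|}{x_i},
\]
where terms involving a zero coordinate are omitted. We show that $\Phi\le0$. (Related entropy inequalities on the complete graph appear in \cite{BC}.)

The function $\Phi$ is continuous and homogeneous of degree one. Let $p$ maximize it on the simplex, and let $p_1\ge1/k$ be the largest coordinate. By Lagrange's condition, the partial derivatives at $p$ in the nonzero coordinates are all equal. By Euler's identity, their common value is $\Phi(p)$. Using $(p_1+p_j)^2\ge4p_1p_j$ and then \eqref{eq:chord}, we get
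\[
\Phi(p)=\sum_{j\ne1}\frac{2p_j^2}{(p_1+p_j)^2}-\frac{k-1}2\log_k\frac1{p_1}
\le\frac12\Bigl(\frac1{p_1}-1\Bigr)-\frac{k-1}2\log_k\frac1{p_1}\le0 .
\]
Let $n_u=\sum_in_{u,i}$. The contribution of $u$ to $G$ is thus at most $\frac{k-1}2\bigl(n_u\log_kn_u-\sum_in_{u,i}\log_kn_{u,i}\bigr)$. The sum over $u$ telescopes to the bound in (a).

(b) Let $M=1+m^{1/(h+1)}\ge2$. Call the $i$th child of $u$ \emph{small} if $\mu=n_u/n_{u,i}\ge M$, and \emph{large} otherwise. Each node has fewer than $M$ large children. We charge the term $(u,i,j)$ of \eqref{eq:G} to leaves. If both children are small, charge $1/2$ to each leaf of the two subtrees. This suffices, since the harmonic mean is at most the arithmetic mean. Otherwise, charge $n_{u,j}/(n_{u,i}+n_{u,j})$ to each leaf of subtree $i$, and symmetrically for subtree $j$.

At $u$, a leaf in the subtree of a large child pays at most $\mu-1\le(M-1)\log_M\mu$. A leaf in the subtree of a small child pays at most $\frac{k-1}2+\frac M2\le\frac{k-1}2+(M-1)\log_M\mu$. Along the path from the root to a leaf, the ratios $\mu$ have product $m<M^{h+1}$. So at most $h$ of the steps go to small children, and the leaf pays at most $\frac{k-1}2h+(h+1)(M-1)$ in all.
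\end{proof}

\subsection{More refined probabilistic bounds}

Allowing errors does not help below $F/2$ queries.

\begin{thm}\label{th:tail}
Let $s>0$. For every randomized algorithm, there is a phylogenetic tree with $n$ leaves and degrees at most $\Delta$ on which
\[
\P\bigl\{\text{the tree is recovered with at most $F/2-s$ queries}\bigr\}\le2\exp\Bigl(-\frac{2s^2}{nk^2(1+\log_kn)}\Bigr).
\]
\end{thm}

By \eqref{eq:Fasym}, for $s=\varepsilon F$ and $n\ge\Delta$ the bound is $2\exp(-\Omega(\varepsilon^2n\log_kn))$.

\begin{proof}
Fix the random choices of the algorithm, and let $\Omega'$ be the set of $\omega$ for which it recovers $T_\omega$ within the budget. Membership of $\Omega'$ depends only on $d_\omega$. The two stages of Section~\ref{sec:detproof} identify every point of $\Omega'$. By \eqref{eq:sym}, at least half of these points have $\lambda\le\Lambda/2$. For them, \eqref{eq:nu} gives $\nu\le\sigma/2-s$.

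Lemma~\ref{lem:poly} now yields $|\Omega'|/|\Omega|\le2\,\P\{S\le\E S-s\}$. The variable $S$ is a sum of $nH\le n(1+\log_kn)$ independent terms with values in $[0,k]$. Apply Hoeffding's inequality \cite{Hoeffding} and average over the random choices.
\end{proof}

\subsection{Trees with unit edge lengths}

Let $D_1$ and $R_1$ be the analogues of $D$ and $R$ when all $n$ nodes are regular and all edges have length one. Bastide and Groenland \cite{BG} expected randomization to lower the leading constant in this model. For fixed $\Delta$, and more generally when $\log\Delta=o(\sqrt{\log n})$, the next theorem shows that it does not.

\begin{thm}\label{th:unit}
Let $L=\log_kn$. For an absolute constant $C$,
\[
\frac{k-1}2\,n\bigl(L-C\sqrt L\bigr)\le R_1\le D_1\le\frac{k-1}2\,n\bigl(L+\sqrt{2\log n}\bigr)+3n .
\]
\end{thm}

\begin{proof}
\emph{The upper bound.} Find a leaf $\rho$ and all depths with at most $2n$ queries. As in \cite{BG}, we proceed layer by layer. Let $V_i$ be the set of nodes at depth $i\ge1$, and let $U=\{\rho\}\cup V_i$. For $x\in V_{i+1}$, the point $\pi(x)$ is the parent of $x$. We find it by \textsc{search}$(T_U\setminus\{\rho\},\rho)$, now listing sub-branches by nonincreasing number of leaves. If the parent is $u$, this takes $1+c(u)$ queries. Here $c(u)$ is the sum, over the forks on the way to $u$, of the number of sub-branches listed before the one containing $u$.

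Fix $\theta>0$ and put $\beta=1+\frac{k-1}{\log k}\bigl(\frac\theta2+\frac{\theta^2(k-1)}8\bigr)$. We claim that $\sum_ue^{\theta c(u)}\le m^\beta$, where $u$ runs over the leaves of a branch with $m$ leaves. By induction, it is enough to show that
\[
\sum_{i=1}^k e^{\theta(i-1)}p_i^\beta\le1
\]
for every probability vector with $p_1\ge\dots\ge p_k$. The left side is convex in $p$. So we may assume that $p$ is an extreme point, that is, uniform on $\{1,\dots,j\}$ for some $j\le k$. Hoeffding's lemma then bounds the left side by
\[
j^{1-\beta}\exp\bigl(\theta(j-1)/2+\theta^2(j-1)^2/8\bigr).
\]
This is at most $1$, since $j-1\le(k-1)\log_kj$ by \eqref{eq:chord}.

Let $c_x$ be the value of $c$ at the parent of $x$, and let $c_x=0$ for the two nodes of depth at most one. Each node has at most $k$ children, so
\[
\sum_xe^{\theta c_x}\le2+k\sum_{i\ge1}|V_i|^\beta\le kn^\beta .
\]
By Jensen's inequality,
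\[
\frac1n\sum_xc_x\le\frac{\log k+(\beta-1)\log n}\theta=\frac{k-1}2L+\frac{\log k}\theta+\frac{\theta(k-1)^2L}8 .
\]
For the best $\theta$, the last two terms add up to $\frac{k-1}2\sqrt{2\log n}$.

\emph{The lower bound.} We may assume that $L$ is large. Put
\[
h=\lfloor\log_k(n/L)\rfloor,\qquad K=k^h,\qquad p=\lfloor n/K\rfloor-2,\qquad m=pK .
\]
Then $m\ge n(1-3/L)$ and $h\ge L-\log_2L-1$. Take a complete $k$-ary tree of depth $h$ with fixed labels. It has fewer than $2K$ nodes, and its leaves correspond to the words in $\{0,\dots,k-1\}^h$. Split $m$ further labels into $p$ groups of size $K$. Place any remaining labels on a fixed path hanging from the root.

Let $\Omega$ be the grid of all assignments of words to the $m$ labels. Let $\Omega'$ consist of the assignments that are bijective on each group. For $\omega\in\Omega'$, hang a path with $p$ nodes from each leaf. Its $j$th node is the member of group $j$ that has the word of this leaf. The resulting tree has degrees at most $\Delta$, and it determines $\omega$.

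Each distance is either fixed or determined by the first position at which some $\omega_x$ differs from some $\omega_y$ or from a fixed prefix. So each query can be answered by equality tests with at most one ``no''.

We have $|\Omega'|/|\Omega|=(K!/K^K)^p\ge e^{-m}$. Let $t=\frac{k-1}2m(h-2\sqrt h)$. By Lemma~\ref{lem:poly} and Hoeffding's inequality, a correct deterministic algorithm finishes within $t$ queries on at most $e^{-2m}|\Omega|\le e^{-m}|\Omega'|$ points of $\Omega'$. Averaging gives $R_1\ge(1-e^{-m})t$. The bounds on $m$ and $h$ complete the proof.
\end{proof}

\section{Graphical models on semi-labeled trees}

Consider a Gaussian model on a semi-labeled tree whose edge correlations satisfy $0<|\rho_e|<1$. Suppose that a query returns the correlation $\rho_{ij}$ of two observed variables.

\begin{prop}
Theorems~\ref{th:det}, \ref{th:rand} and \ref{th:tail} hold for the problem of recovering the tree and the values $|\rho_e|$ from correlation queries.
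\end{prop}

\begin{proof}
Since $\rho_{ij}=\prod_{e\in\overline{ij}}\rho_e$, a correlation query gives the distance between $i$ and $j$ for the edge lengths $-\log|\rho_e|$. Conversely, a tree with edge lengths $\ell_e$ arises from the model with $\rho_e=e^{-\ell_e}$. In that model, correlation queries and distance queries are equivalent.
\end{proof}

The upper bounds also apply to the binary, general Markov, linear and non-paranormal models of \cite[Section~5]{DLZ}, since each of them supplies a tree metric.

\section{Statistical guarantees}

With sample data, the oracle returns estimates $\widehat d$ with $|\widehat d(x,y)-d(x,y)|\le\epsilon$ for all $x,y\in W$. This holds, for example, when all correlations are estimated with relative error at most $1-e^{-\epsilon}$. In the analysis of \cite{DLZ}, errors accumulate from round to round, and the admissible $\epsilon$ decreases like $1/\log_\Delta n$. Algorithm~2 has no such accumulation.

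\begin{prop}
Suppose that all edges have length at least a known $\ell$, and that $\epsilon<\ell/6$. Run Algorithm~2 with $\widehat d$, treating two depths as equal when their estimates differ by less than $\ell/2$. Then it recovers the shape of $T$, and each edge length to within $3\epsilon$. The bounds on its expected number of queries are unchanged.
\end{prop}

\begin{proof}
Beyond any internal node, as seen from the starting node, there is a leaf that is farther by at least $\ell>2\epsilon$. So the chosen root $\rho$ is still a leaf.

Every depth used later is either queried directly or computed by \eqref{eq:lca} from three queried distances. Its error is therefore at most $3\epsilon/2$. Every decision of \textsc{pivot} compares the depths of two nodes on a common path from $\rho$. Their true difference is either $0$ or at least $\ell$ in absolute value, and the estimated difference is off by at most $3\epsilon<\ell/2$. So every decision agrees with that of the noiseless run with the same root and the same order. Finally, each edge length is a difference of two depths.
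\end{proof}

\end{document}
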